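\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{hypotheses}[equation]{Hypotheses}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\1}{\mathbf 1}
\newcommand{\Xb}{\overline X}
\newcommand{\Pb}{\overline P}
\newcommand{\pb}{\bar{\mathsf p}}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\Sd}{\mathcal S_\delta}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent$\bullet$\ \emph{#1.}\ }

\title[Time reversal with measurable coefficients]{Time reversal of diffusion processes with measurable coefficients and an integrable drift}
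\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Time reversal, diffusion process, singular drift, Fokker--Planck equation, Lipschitz truncation}

\begin{document}

\begin{abstract}
Consider a Markov solution of a martingale problem in $\Rn$. Its diffusion matrix $a$ is measurable, locally bounded and locally uniformly elliptic, and its drift $b$ is only locally integrable with respect to the marginal flow $\mu$. We prove that the time reversal solves a martingale problem of the same kind if and only if $\nabla\cdot(a\mu)$ is absolutely continuous with respect to $\mu$. The classical formula for the reversed drift then holds.

When $a$ is locally Lipschitz, this criterion is met as soon as $b$ is locally in $L\log L$, and local $L^p$ integrability of the drift is preserved by time reversal for every $1<p<\infty$. Finite entropy falls under the case $p=2$. Counterexamples show that $L\log L$ is optimal and that neither the Markov property nor ellipticity can be dropped.
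\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A diffusion process read backward in time is Markov, but it need not be a semimartingale. When it is again a diffusion, its drift is given by a well known formula involving the density of the process. In this article we determine exactly when this happens for a locally elliptic diffusion with a locally integrable drift. We assume no regularity of the coefficients, no uniqueness for the martingale problem and no strong Markov property, and we use no reference measure.

\subsection*{Outline of the article}
Section \ref{sec-est} contains two preliminary estimates. They are used in Section \ref{sec-grad} to show that a bounded martingale of the form $u(t,X_t)$ has a spatial gradient in a strong sense. The criterion for time reversal follows in Section \ref{sec-rev}. In Section \ref{sec-log} we estimate the logarithmic gradient of the density, with the help of a kernel built in the appendix. Section \ref{sec-ex} is devoted to counterexamples.

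\subsection*{Time reversal formula for a diffusion process}
Let $P$ be the law of a diffusion on $[0,T]$ with drift $b$, diffusion matrix $a$ and marginal densities $\mu_t$. Its time reversal $P^*$ is expected to have the characteristics
\begin{equation}\label{eq-TR}
a^*_{T-t}=a_t,\qquad b^*_{T-t}=-b_t+\nabla\cdot(\mu_ta_t)/\mu_t .
\end{equation}
There are two main groups of rigorous results. In the first one the coefficients are regular. Haussmann and Pardoux \cite{HP} proved \eqref{eq-TR} for Lipschitz coefficients under a Sobolev condition on $\mu$. For such coefficients, Millet, Nualart and Sanz \cite{MNS} showed that the local integrability of $\nabla\cdot(\mu a)$ is necessary and sufficient.

In the second group the drift may be singular, but has finite energy. F\"ollmer \cite{Fo} treated the laws with finite entropy with respect to Wiener measure. Following Cattiaux and Petit \cite{CP}, Cattiaux, Conforti, Gentil and L\'eonard \cite{CCGL} proved \eqref{eq-TR} for every Markov $P$ with $H(P|R)<\infty$, where $R$ is a reversible diffusion with an invertible $C^1$ diffusion matrix. They also allow other reference measures whose reversal is already known. These proofs rest on the identity $H(P^*|R^*)=H(P|R)$, which is of no help once the drift fails to be square integrable.

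\subsection*{Main results of the article}
Let $X$ be the canonical process on $\Omega=C([0,T],\Rn)$ and $P_t$ the law of $X_t$ under $P$. Put
\[
D=(0,T)\times\Rn,\qquad \Xb_t=(t,X_t),\qquad \pb(dt\,dx)=dt\,P_t(dx).
\]
For Borel fields $b$ and $a$ on $D$, let $\LL=\partial_t+b\cdot\nabla+\frac12a:\nabla^2$. We write $P\in\MP(b,a)$ if
\[
a,b\in L^1_\loc(D,\pb)
\]
and $f(\Xb_t)-\int_0^t\LL f(\Xb_s)\,ds$ is a $P$-martingale for all $f\in C_c^\infty(D)$. For $0<\delta\le1$, let $\Sd$ be the set of symmetric matrices with spectrum in $[\delta,1/\delta]$.

\begin{hypotheses}\label{hyp}\
\begin{enumerate}[(i)]
\item The probability measure $P\in\MP(b,a)$ is Markov: for each deterministic $t$, the past and the future are independent given $X_t$.
\item For each compact $K\subset D$ there is $\delta>0$ such that $a(K)\subset\Sd$.
\end{enumerate}
\end{hypotheses}

Under these hypotheses $\pb$ has a Lebesgue density $\mu$. Indeed, a nonnegative solution of a Fokker--Planck equation is absolutely continuous if the coefficients are locally integrable with respect to it and the diffusion matrix is invertible \cite[Section 6.3]{BKRS}.

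We say that $f(\Xb)$ is a \emph{backward quasimartingale} if
\[
\mathrm{Var}^*(f):=\sup\sum_jE\Big|E\big(f(\Xb_{t_j})-f(\Xb_{t_{j+1}})\mid X_{[t_{j+1},T]}\big)\Big|<\infty,
\]
the supremum being over the partitions of $[0,T]$. It is then a semimartingale in the reversed filtration.

\begin{theorem}[Criterion for time reversal]\label{thm-crit}
Assume Hypotheses \ref{hyp}, and let $\sigma=\nabla\cdot(a\pb)$ in the sense of distributions on $D$.
\begin{enumerate}[(a)]
\item The process $f(\Xb)$ is a backward quasimartingale for all $f\in C_c^\infty(D)$ if and only if $\sigma$ is a Radon measure.
\item There exist $b^*,a^*$ such that $P^*\in\MP(b^*,a^*)$ if and only if $\sigma$ is a Radon measure and $\sigma\ll\pb$. In this case \eqref{eq-TR} holds $\pb$-a.e.
\end{enumerate}
\end{theorem}

When $a$ is Lipschitz, the criterion need not be checked.

\begin{theorem}[Time reversal formula]\label{thm-Lp}
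Assume Hypotheses \ref{hyp}, with $a$ locally Lipschitz on $D$.
\begin{enumerate}[(a)]
\item If $|b|\log(e+|b|)\in L^1_\loc(D,\pb)$, then $\nabla\mu=\xi\mu$ for some $\xi=:\nabla\log\mu$ in $L^1_\loc(D,\pb)$, and $P^*\in\MP(b^*,a^*)$ with
\[
a^*_{T-t}=a_t,\qquad b^*_{T-t}=-b_t+\nabla\cdot a_t+a_t\nabla\log\mu_t .
\]
\item If $b\in L^p_\loc(D,\pb)$ for some $1<p<\infty$, then $\nabla\log\mu$ and $(t,x)\mapsto b^*_{T-t}(x)$ also belong to $L^p_\loc(D,\pb)$.
\end{enumerate}
\end{theorem}

In the main theorem of \cite{CCGL}, $a$ is $C^1$ and Girsanov's theorem gives $b\in L^2_\loc(D,\pb)$. The formula proved there therefore follows from the case $p=2$. Exponents $p<2$ occur naturally. For instance, the drift of a Bessel process of dimension $d\in(1,2)$ is in $L^p_\loc(D,\pb)$ exactly when $p<d$.

\begin{theorem}[Sharpness]\label{thm-ex}
In each of the following situations there is an example whose time reversal is not a semimartingale.
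\begin{enumerate}[(a)]
\item $n=1$, $a=1$, Hypotheses \ref{hyp} hold and $\int\Psi(|b|)\,d\pb<\infty$. Here $\Psi\ge0$ is any prescribed increasing function with $\Psi(s)=o(s\log s)$ at infinity.
\item $n=1$ and $dX_t=\beta_t\,dt+dB_t$, where $B$ is a Brownian motion and $\beta$ is a path dependent drift with $E\int_0^T|\beta_t|^pdt<\infty$ for all $p<2$.
\item $n=3$, $a=\mathrm{diag}(1,0,0)$, $b$ is bounded, $P\in\MP(b,a)$ is Markov, and $\nabla\cdot(a\pb)$ is a Radon measure which is absolutely continuous with respect to $\pb$.
\end{enumerate}
\end{theorem}

F\"ollmer's theorem holds for path dependent drifts. By (b), the Markov property is what allows one to go below $p=2$.

The estimate behind Theorem \ref{thm-Lp} has a stationary form.

\begin{corollary}\label{cor-stat}
Let $1<p<\infty$. If a probability measure $\rho$ on $\Rn$ solves $\Delta\rho=\nabla\cdot(b\rho)$ with $b\in L^p(\rho)$, then
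$\|\nabla\log\rho\|_{L^p(\rho)}\le C(n,p)\|b\|_{L^p(\rho)}$.
\end{corollary}

The case $p=2$ is classical, see \cite{BKRS}. Bogachev, Popova and Shaposhnikov \cite{BPS} disproved the estimate for $p=1$ and recorded the other exponents as an open question.

Our time reversal theorems are local in $D$. They do not address the global Fisher information bound or the uniqueness statement of \cite{CCGL}, which come from Girsanov's theory. Nor do they contain the results of \cite{HP,MNS,Qu,CP,CCGL} on degenerate matrices. Theorem \ref{thm-ex}(c) shows that some further assumption is needed in that case.

\subsection*{Literature and sources of the method}
Quastel \cite{Qu} allows a degenerate, weakly differentiable matrix, with a finite entropy drift and a bounded density. Da Costa and Pavliotis \cite[Lemma 3.2]{DP} state the criterion of \cite{MNS} for stationary strong solutions with locally bounded coefficients, and derive the reversal formula for locally Lipschitz ones. Reversed drifts with a local time component appear for the rank-based diffusions of \cite{FIKP}. Theorem \ref{thm-crit}(a) is in the spirit of Fukushima's semimartingale criterion for symmetric Markov processes \cite{Fu}.

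The necessity parts of Theorem \ref{thm-crit} are a form of the integration by parts formula of \cite{MNS,CCGL}. The new point is sufficiency. Its proof combines the Krylov--Safonov theory with the Lipschitz truncation of Acerbi and Fusco \cite{AF}, a device used by Zhikov \cite{Zh} for equations with singular drifts. The idea of hiding the past of a process in its future, used for Theorem \ref{thm-ex}(b) and (c), is due to Walsh \cite{Wa}. Example (a) is a parabolic relative of the counterexample in \cite{BPS}.

\subsection*{Notation}
We write $E$ for expectation, $\FF_t=\sigma(X_{[0,t]})$ and $\Pb=dt\otimes P$. Stochastic calculus is performed in the usual augmentation of $(\FF_t)$. We fix a Borel kernel $P_{t,x}$ such that, for every $t$, $P_{t,\cdot}$ is a version of $P(\,\cdot\mid X_t=\cdot)$. The operator $\nabla$ acts on the space variable only, and $|\Gamma|$ is the Lebesgue measure of a set $\Gamma$. Constants $C$ may change from line to line.

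\section{Occupation times and a maximal inequality}\label{sec-est}

\subsection*{Occupation times}
Let $Q_1=(1,2)\times B_1$, where $B_1$ is the open unit ball. Call a function $\phi$ on $[0,2]\times\Rn$ regular if $\phi,\partial_t\phi,\nabla\phi,\nabla^2\phi$ are bounded and continuous. We use two classical facts.
\begin{enumerate}[(F1)]
\item (Evans--Krylov theory, see \cite[Chapter 6]{Kr87}.) For $f\in C_c^\infty(Q_1)$ there is a regular solution of
\begin{equation}\label{eq-pucci}
\partial_t\phi+\min_{\alpha\in\Sd}\tfrac12\,\alpha:\nabla^2\phi=-f,\qquad\phi(2,\cdot)=0.
\end{equation}
\item (Krylov--Safonov estimate \cite{KS}, see \cite{Kr12} for this form.) There is $c_0=c_0(n,\delta)>0$ with the following property. Let $\phi\ge0$ be regular and satisfy $\partial_t\phi+\frac12\alpha:\nabla^2\phi\le-\1_\Gamma$, where $\alpha$ is a measurable $\Sd$-valued field, $\Gamma\subset Q_1$ and $|\Gamma|\ge|Q_1|/4$. Then $\phi(0,z)\ge c_0$ for $|z|\le1$.
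\end{enumerate}
The resulting lower bound on occupation times is stable under drifts which are small in $L^1$.

\begin{lemma}\label{lem-occ}
Let $Z=z+N+V$ on $[0,2]$, with $|z|\le1$ and $N_0=V_0=0$. Assume that $N$ is a continuous martingale with $d\langle N\rangle_t/dt\in\Sd$, and that $V$ is continuous and adapted with total variation $\|V\|$. Then for every Borel $\Gamma\subset Q_1$ with $|\Gamma|\ge|Q_1|/2$,
\[
E\int_0^2\1_\Gamma(t,Z_t)\,dt\ge c_0-2\delta^{-1}E\|V\|.
\]
\end{lemma}

\begin{proof}
By outer regularity of the expected occupation measure, we may assume that $\Gamma$ is open. Take $f\in C_c^\infty(\Gamma)$ with $0\le f\le1$ and $|\{f=1\}|\ge|Q_1|/4$, and let $\phi$ solve \eqref{eq-pucci}. The maximum principle gives $0\le\phi\le2$, and (F2) gives $\phi(0,z)\ge c_0$.

Fix a hyperplane of $\Rn$. Let $d$ be the signed distance to it and $\tilde\phi$ the mirror image of $\phi$. The operator in \eqref{eq-pucci} commutes with reflections. Hence $w=\phi-\tilde\phi$ satisfies $|\partial_tw+\frac12\alpha:\nabla^2w|\le1$ for some $\Sd$-valued field $\alpha$. Moreover $|w|\le2$, and $w=0$ when $d=0$ or $t=2$. The maximum principle in $\{0\le d\le1\}$ yields $|w|\le2\delta^{-1}d(2-d)$. Since the hyperplane is arbitrary, $|\nabla\phi|\le2/\delta$. It\^o's formula now gives
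\[
c_0\le\phi(0,z)\le E\int_0^2f(t,Z_t)\,dt+2\delta^{-1}E\|V\|.\qedhere
\]
\end{proof}

\subsection*{A maximal inequality}
The next lemma is a variant of Hopf's maximal inequality. Conditional expectations are taken in jointly measurable versions.

\begin{lemma}\label{lem-max}
Let $(S_t)_{t\ge0}$ be a measurable submartingale which is constant after time $T$, and put $S^*_t=\sup_{k\ge0}2^kE(S_{t+2^{-k}}-S_t\mid\FF_t)$. Then
\[
\lambda\,\Pb(S^*>\lambda)\le E(S_T-S_0),\qquad\lambda>0.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may restrict the supremum to $k\le m$. Put $\eps=2^{-m}$, fix $\theta\in[0,\eps)$, and call a time $t\in\theta+\eps\mathbb N$ bad if $S_t^*>\lambda$. Let $\tau_1$ be the first bad time and $h_1$ the smallest step $2^{-k}$ attaining the maximum at $\tau_1$. Let $\tau_2$ be the first bad time not less than $\tau_1+h_1$, and so on. The disjoint intervals $[\tau_i,\tau_i+h_i)$ cover the bad times, and their endpoints are stopping times with values in the grid. By optional sampling,
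\[
\lambda\eps\sum_jP(S^*_{\theta+j\eps}>\lambda)\le\lambda E\sum_ih_i\le E\sum_i(S_{\tau_i+h_i}-S_{\tau_i})\le E(S_T-S_0).
\]
It remains to average over $\theta$.
\end{proof}

\section{The gradient of a martingale}\label{sec-grad}

Assume Hypotheses \ref{hyp}. Fix $\tau\in(0,T)$ and a $\sigma(X_{[\tau,T]})$-measurable variable $G$ with $|G|\le1$. Put $u(t,x)=E_{t,x}G$ for $t\le\tau$. By the Markov property, $u(\Xb_t)=E(G\mid\FF_t)$.

Let $M$ be the c\`adl\`ag martingale closed by $G$ in the augmented filtration. For all but countably many $t\le\tau$ we have $M_t=u(\Xb_t)$ a.s. The process $X$ is a semimartingale on compact subintervals of $(0,T)$. By the Kunita--Watanabe inequality,
\[
d[M,X]_t=\zeta_t\,dt,\qquad E\int_0^T\zeta_t\cdot a^{-1}(\Xb_t)\zeta_t\,dt\le1,
\]
for some predictable process $\zeta$. If $u$ were smooth, we would have $\zeta=(a\nabla u)(\Xb)$. The main technical result of the article is a substitute for this identity.

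\begin{proposition}\label{prop-grad}
For every compact $K\subset(0,\tau)\times\Rn$ there are smooth functions $u_k$ with $|u_k|\le1$ such that
\[
\int_{\{\Xb\in K\}}\Big(|u_k(\Xb)-M|+|(a\nabla u_k)(\Xb)-\zeta|\Big)\,d\Pb\longrightarrow0.
\]
\end{proposition}

Fix $K$, a compact neighbourhood $K'\subset(0,\tau)\times\Rn$ of $K$, and $\delta$ with $a(K')\subset\Sd$. In this section constants may depend on these data, but not on $\lambda$.

\subsection*{Lipschitz truncation}

\begin{lemma}\label{lem-lip}
For all large $\lambda$ there are a compact set $A_\lambda\subset K$ and a Borel function $v_\lambda:\RR^{1+n}\to[-1,1]$ such that $v_\lambda$ is $C\lambda$-Lipschitz in $x$, $v_\lambda=u$ on $A_\lambda$, and
\[
\lim_{\lambda\to\infty}\lambda\,\pb(K\setminus A_\lambda)=0.
\]
\end{lemma}

\begin{proof}
\step{The good set}
Choose $h_0\in(0,1)$ smaller than half the distance from $K$ to the complement of $K'$. Apply Lemma \ref{lem-max} to $\int_0^t(|b|\1_{K'\cap\{|b|>\lambda\}})(\Xb_s)\,ds$ at level $\lambda$, and to $u(\Xb_{t\wedge\tau})^2$ at level $\lambda^2$. By the Markov property, there is a set of $\pb$-measure at most
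\[
\lambda^{-1}\int_{K'\cap\{|b|>\lambda\}}|b|\,d\pb+\lambda^{-2}=o(1/\lambda)
\]
outside of which every $(t,x)\in K$ satisfies, for all dyadic $h\le h_0$,
\begin{align}
E_{t,x}\int_t^{t+h}(|b|\1_{K'})(\Xb_s)\,ds&\le2\lambda h,\label{eq-g1}\\
E_{t,x}\int_t^{t+h}|u(\Xb_s)-u(t,x)|\,ds&\le\lambda h^{3/2}.\label{eq-g2}
\end{align}
For \eqref{eq-g2} we used the Cauchy--Schwarz inequality and the bound
\[
E\big((u(\Xb_s)-u(\Xb_t))^2\mid\FF_t\big)\le E\big(u(\Xb_{t+h})^2-u(\Xb_t)^2\mid\FF_t\big),\qquad t\le s\le t+h.
\]
After removing a null set, we may also assume that under $P_{t,x}$ we have $X_t=x$ and the martingale problem holds after time $t$. By Lusin's theorem we choose a compact set $A_\lambda$ of such points, on which $u$ is continuous, with $\pb(K\setminus A_\lambda)=o(1/\lambda)$.

\step{The Lipschitz bound}
Let $(t,x)\in A_\lambda$, and let $h=2r^2\le h_0$ be dyadic. For $|y-x|\le r$, put $Q=(t+r^2,t+2r^2)\times B_r(y)$. Under $P_{t,x}$, stop $X$ when $\Xb$ leaves the interior of $K'$, and continue it by an independent Brownian motion. By \eqref{eq-g1} and Doob's inequality, this changes the path on $[t,t+h]$ with probability at most $C\lambda h$. Apply Lemma \ref{lem-occ} to the modified process after parabolic rescaling. For every Borel $\Gamma\subset Q$ with $|\Gamma|\ge|Q|/2$, we obtain
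\[
E_{t,x}\int_t^{t+h}\1_\Gamma(\Xb_s)\,ds\ge r^2(c_0-C\lambda r).
\]
The right-hand side is at least $c_0r^2/2$ if $\lambda r\le c_1$, for a small constant $c_1>0$.

Let $m$ be a median of $u$ on $Q$ for Lebesgue measure. Take $\Gamma=Q\cap\{u\le m\}$ if $u(t,x)\ge m$, and $\Gamma=Q\cap\{u\ge m\}$ otherwise. Then $|u-u(t,x)|\ge|m-u(t,x)|$ on $\Gamma$, and \eqref{eq-g2} gives
\[
|u(t,x)-m|\le C\lambda r\qquad\text{if }\lambda r\le c_1.
\]
Now let $(t,x)$ and $(t,y)$ belong to $A_\lambda$, with $0<|x-y|\le c_1/(2\lambda)$. Choose $r\in[|x-y|,2|x-y|]$ with $2r^2$ dyadic. If $\lambda$ is large, then $2r^2\le h_0$. The last bound applies to both points with the same cylinder $Q$, hence with the same $m$. Therefore
\[
|u(t,x)-u(t,y)|\le C_1\lambda|x-y|.
\]
For $|x-y|>c_1/(2\lambda)$ this also holds, with a larger $C_1$, because $|u|\le1$. Finally, let $v_\lambda$ be the truncation to $[-1,1]$ of the lower semicontinuous function
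\[
(t,x)\mapsto\inf\{u(t,y)+C_1\lambda|x-y|:(t,y)\in A_\lambda\}.\qedhere
\]
\end{proof}

\subsection*{Identification of the covariation}
By Rademacher's theorem and the absolute continuity of $\pb$, the function $v_\lambda(t,\cdot)$ is differentiable at $x$ for $\pb$-a.e.\ $(t,x)$. We put $\nabla v_\lambda=0$ where it is not.

\begin{lemma}\label{lem-id}
We have $\zeta=(a\nabla v_\lambda)(\Xb)$, $\Pb$-a.e.\ on $\mathcal A=\{\Xb\in A_\lambda\}$.
\end{lemma}

\begin{proof}
Write $v=v_\lambda$. Take $\chi\in C_c^\infty(D)$ equal to $1$ near $K$, and let $N$ be the martingale part of $\chi(\Xb)X$. Then $d\langle N\rangle=\tilde a\,dt$ with $\tilde a$ bounded, and $d[M,N]=\tilde\zeta\,dt$ with $\tilde\zeta\in L^2(\Pb)$. On $\mathcal A$ we have $\tilde a=a(\Xb)$ and $\tilde\zeta=\zeta$.

Let $\Delta$ denote the increment between $t$ and $t+h$. As $h\to0$, the family $h^{-1/2}\Delta M$ is bounded in $L^2(\Pb)$ and $h^{-1/2}\Delta N$ is bounded in $L^4(\Pb)$. Also $h^{-1/2}(\Delta X-\Delta N)\to0$ in measure on $\mathcal A$, because the drift of $\chi(\Xb)X$ is integrable. Define
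\[
W_h=\frac{\Delta M-\nabla v(\Xb_t)\cdot\Delta N}{\sqrt h},\qquad
U_h=\frac{v(t+h,X_t)-v(t,X_t)}{\sqrt h}.
\]
Thus $W_h$ is bounded in $L^2(\Pb)$ and $U_h$ is $\FF_t$-measurable. We claim that
\begin{equation}\label{eq-WU}
W_h-U_h\to0\quad\text{in $\Pb$-measure on }\mathcal A.
\end{equation}
By continuity of translations, $\Delta Y\to0$ in measure for every measurable process $Y$. Taking $Y=\1_{\mathcal A}$, we see that $\Delta M=v(\Xb_{t+h})-v(\Xb_t)$ on $\mathcal A$, outside a set whose measure tends to $0$. For $\Pb$-a.e.\ $(s,\omega)$, differentiability gives
\[
v(s,X_s)-v(s,X_{s-h})=\nabla v(\Xb_s)\cdot(X_s-X_{s-h})+o(|X_s-X_{s-h}|).
\]
Use this with $s=t+h$, together with $\nabla v(\Xb_{t+h})-\nabla v(\Xb_t)\to0$ in measure. This proves \eqref{eq-WU}.

For $\ell>0$ let $\mathcal A_h=\mathcal A\cap\{|U_h|\le\ell\}$, which is an adapted set. The process $\1_{\mathcal A_h}(W_h-U_h)h^{-1/2}\Delta N$ is bounded in $L^{4/3}(\Pb)$ and tends to $0$ in measure. Hence it tends to $0$ in $L^1(\Pb)$. Condition on $\FF_t$. The term containing $U_h$ disappears, and we get
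\[
\1_{\mathcal A_h}\,E\Big(\frac1h\int_t^{t+h}\big(\tilde\zeta_s-\tilde a_s\nabla v(\Xb_t)\big)\,ds\;\Big|\;\FF_t\Big)\to0\quad\text{in }L^1(\Pb).
\]
The conditional expectation converges in $L^1(\Pb)$ to $\tilde\zeta_t-\tilde a_t\nabla v(\Xb_t)$. So
\[
\int_{\mathcal A_h}|\zeta-(a\nabla v)(\Xb)|\,d\Pb\to0.
\]
By \eqref{eq-WU} and the bound on $W_h$, $\limsup_h\Pb(\mathcal A\setminus\mathcal A_h)=O(\ell^{-2})$. Letting $\ell\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-grad}]
By Lemmas \ref{lem-lip} and \ref{lem-id}, the integral in the statement, with $v_\lambda$ in place of $u_k$, is at most
\[
C\lambda\,\pb(K\setminus A_\lambda)+\int_{\{\Xb\in K\setminus A_\lambda\}}|\zeta|\,d\Pb .
\]
This tends to $0$ as $\lambda\to\infty$. For fixed $\lambda$, the space-time mollifications of $v_\lambda$ and their gradients converge boundedly and Lebesgue-a.e., hence $\pb$-a.e., to $v_\lambda$ and $\nabla v_\lambda$. A diagonal choice gives the $u_k$.
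\end{proof}

\section{Time reversal of a diffusion process in $\Rn$}\label{sec-rev}

\begin{proof}[Proof of Theorem \ref{thm-crit}]
\step{Sufficiency}
Assume that $\sigma$ is a Radon measure. Let $f\in C_c^\infty(D)$ and $0<s<\tau<T$, and let $G,M,\zeta$ be as in Section \ref{sec-grad}. It\^o's product rule gives
\begin{equation}\label{eq-prod}
E\big[G\big(f(\Xb_\tau)-f(\Xb_s)\big)\big]=E\int_s^\tau\big(M_t\LL f(\Xb_t)+\zeta_t\cdot\nabla f(\Xb_t)\big)\,dt.
\end{equation}
Take $\vartheta\in C_c^\infty((s,\tau))$ with $0\le\vartheta\le1$, and apply Proposition \ref{prop-grad} on the support of $\vartheta f$. Testing $\sigma$ against $\vartheta u_k\nabla f$, we obtain
\begin{equation}\label{eq-ibp}
\begin{split}
E\int\vartheta\,\zeta\cdot\nabla f(\Xb)\,dt&=\lim_k\int\vartheta\,a\nabla u_k\cdot\nabla f\,d\pb\\
&=-\lim_k\int\vartheta u_k\big(a:\nabla^2f\,d\pb+\nabla f\cdot d\sigma\big).
\end{split}
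\end{equation}
Let $\vartheta$ increase to $\1_{(s,\tau)}$. Since $|u_k|\le1$, the absolute value of \eqref{eq-prod} is at most $m_f((s,\tau)\times\Rn)$, where $m_f$ is the finite measure
\[
m_f=\big(|\LL f|+|a:\nabla^2f|\big)\,\pb+|\nabla f|\,|\sigma|.
\]
Taking the supremum over $G$ and summing over a partition gives $\mathrm{Var}^*(f)\le m_f(D)$. This is the sufficiency in (a).

If moreover $\sigma=w\pb$, the limit in \eqref{eq-ibp} equals $-E\int\vartheta M\,(a:\nabla^2f+w\cdot\nabla f)(\Xb)\,dt$. We may replace $M_t$ by $G$ under the expectation. Then \eqref{eq-prod} becomes
\[
E\Big[G\Big(f(\Xb_s)-f(\Xb_\tau)-\int_s^\tau\big(-\partial_t+(w-b)\cdot\nabla+\tfrac12a:\nabla^2\big)f(\Xb_t)\,dt\Big)\Big]=0.
\]
This holds for all bounded $\sigma(X_{[\tau,T]})$-measurable $G$. It is the martingale problem for $P^*$ with the characteristics \eqref{eq-TR}.

\step{Necessity}
For $f,\phi\in C_c^\infty(D)$ and a partition of $[0,T]$, summation by parts gives
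\[
\Sigma:=\sum_jE\big[\phi(\Xb_{t_{j+1}})\big(f(\Xb_{t_{j+1}})-f(\Xb_{t_j})\big)\big]
=-\sum_jE\Big[f(\Xb_{t_j})\int_{t_j}^{t_{j+1}}\LL\phi(\Xb_t)\,dt\Big].
\]
As the mesh tends to $0$, and since $\int\LL(f\phi)\,d\pb=0$,
\[
\Sigma\to-\int f\LL\phi\,d\pb=\int(\phi\LL f+a\nabla f\cdot\nabla\phi)\,d\pb.
\]
Choose $f$ equal to $x_i$ on a given open set $O\Subset D$, and let $\phi$ be supported in $O$. The limit is then $\langle b_i\pb-\sigma_i,\phi\rangle$. We always have $|\Sigma|\le\|\phi\|_\infty\mathrm{Var}^*(f)$, which proves the necessity in (a).

If $P^*\in\MP(b^*,a^*)$, the backward martingale problem shows that $\Sigma\to-\int\phi\,(b^*_{T-t})_i\,d\pb$. Hence $\sigma=(b_t+b^*_{T-t})\pb$, which proves the necessity in (b) and the formula for $b^*$. Finally $a^*_{T-t}=a_t$, because quadratic variation does not depend on the direction of time.
\end{proof}

\section{The logarithmic gradient of the density}\label{sec-log}

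Fix $q\ge2$. Let $\Phi(s)=s^q$ on $[0,1]$ and $\Phi(s)=1+q(s-1)$ for $s\ge1$. This function is convex, it is comparable to $\min(s,s^q)$, and
\begin{equation}\label{eq-Phi}
\Phi(s)\le qs,\qquad\Phi(\kappa s)\le\max(\kappa,\kappa^q)\Phi(s)\quad(\kappa>0).
\end{equation}
In this section a positive function $\nu$ is identified with the measure $\nu\,dt\,dx$.

\subsection*{A distribution inequality}

\begin{proposition}\label{prop-dist}
Let $a:\RR^{1+n}\to\Sd$ be $L$-Lipschitz. Let $\nu>0$ be a $C^1$ solution, in the sense of distributions on $\RR^{1+n}$, of
\[
\partial_t\nu-\nabla\cdot(a\nabla\nu)=\nabla\cdot F+g,
\]
with $\nu,\nabla\nu,F,g\in L^1\cap L^\infty$. Put $S=|\nabla\nu|/\nu$ and $\beta=(|F|+|g|)/\nu$. There is $C=C(n,\delta,q)$ such that
\[
\nu(S>C\lambda)\le C\int\Phi\big(\beta/\lambda+LS/\lambda^2\big)\,d\nu,\qquad\lambda\ge1.
\]
\end{proposition}

The weight $\nu$ is not assumed to be doubling, so weighted singular integral theory does not apply. We compare $\nu$ with a slowly varying average of itself. For $z=(t,x)$ put
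\[
\langle z\rangle=(1+|t|+|x|^2)^{1/2},\qquad W(z)=\langle z\rangle^{-2m-2},\qquad m=2q+n+2.
\]
The following lemma is proved in the appendix.

\begin{lemma}\label{lem-ker}
Let $a_0\in\Sd$, and let $\KK$ be the heat kernel of $\HH=\partial_t-\nabla\cdot(a_0\nabla)$. There are a kernel $\Lambda$ and a smooth function $J$ such that $\HH\Lambda=\delta_0-J$,
\[
W/C\le J\le CW,\qquad|\nabla J|\le CW,
\]
$\Lambda-\KK$ is smooth, and $|\nabla^i\Lambda|\le C\langle z\rangle^2W$ for $|z|\ge1$ and $i\le2$. The constant $C$, and the local bounds on the derivatives of $\Lambda-\KK$, are uniform in $a_0\in\Sd$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop-dist}]
Replacing $\nu(t,x)$ by $\nu(t/\lambda^2,x/\lambda)$ reduces the proof to $\lambda=1$. Put
\[
\gamma=\beta+LS,\qquad f=\gamma\nu,\qquad I=\int\Phi(\gamma)\,d\nu,\qquad w=W*\nu.
\]
The values of $w$ at points within bounded distance of each other are comparable. Let $j(z)=(|t|+|x|^2)^{-(n+1)/2}\1_{\{|z|\le1\}}$, which is integrable, and set
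\[
\mathcal R=j*f+(\langle\cdot\rangle^4W)*f.
\]

\step{Representation on a unit cube}
Tile $\RR^{1+n}$ by unit cubes. For such a cube $Q$, with centre $z_Q$, let $Q^*$ be the union of $Q$ and its neighbours. Use Lemma \ref{lem-ker} with $a_0=a(z_Q)$. We have $\HH\nu=\nabla\cdot F_Q+g$, where
\[
F_Q=F+(a-a_0)\nabla\nu,\qquad|F_Q(z)|+|g(z)|\le C\langle z-z_Q\rangle^2f(z).
\]
Hence $\nu=J*\nu+\nabla\cdot(\Lambda*F_Q)+\Lambda*g$. On $Q$ this gives, with a constant $C_1\ge1$ independent of $Q$,
\begin{gather}
w/C_1\le J*\nu\le C_1w,\qquad|\nu-J*\nu|\le C_1\mathcal R,\label{eq-rep1}\\
|\nabla\nu|\le C(w+\mathcal R)+|T_Q|,\qquad T_Q:=\nabla\nabla\cdot\big(\KK*(F_Q\1_{Q^*})\big).\label{eq-rep2}
\end{gather}

\step{The set where $\nu$ and $w$ are not comparable}
Put $I'=\int\Phi(f/w)\,dw$. We first show that
\begin{equation}\label{eq-R}
\int\Phi(\mathcal R/w)\,dw\le C(I+I').
\end{equation}
For the first term of $\mathcal R$, use $(j*f)/w\le Cj*(f/w)$ and Jensen's inequality. This contributes $CI'$. For the second term, apply Jensen's inequality to the probability measure $W(z-z')\nu(z')\,dz'/w(z)$. By \eqref{eq-Phi} the contribution is at most $CI\int\langle z\rangle^{4q}W\,dz\le CI$. This proves \eqref{eq-R}.

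Let $B=\{\mathcal R>w/(2C_1^2)\}$. By \eqref{eq-rep1},
\begin{equation}\label{eq-comp}
w/(2C_1)\le\nu\le2C_1w\quad\text{outside }B.
\end{equation}
On $B$ we have $\nu\le C\mathcal R\le C\Phi(\mathcal R/w)w$. Therefore $\nu(B)\le C(I+I')$.

We now bound $I'$. Outside $B$, \eqref{eq-Phi} and \eqref{eq-comp} give $\Phi(f/w)w\le C\Phi(\gamma)\nu$. On $B$, for any $\kappa\in(0,1)$,
\[
\Phi(f/w)w\le q\gamma\nu\le q\big(\kappa+\kappa^{1-q}\Phi(\gamma)\big)\nu.
\]
Hence $I'\le C_\kappa I+q\kappa\,\nu(B)$. Since $\nu(B)$ is finite, a small choice of $\kappa$ yields
\begin{equation}\label{eq-B}
\nu(B)+I'\le CI.
\end{equation}

\step{The singular integral}
Convolution with $\nabla^2\KK$ is bounded on $L^q$ and of weak type $(1,1)$, uniformly in $a_0\in\Sd$, see \cite{FR}. Put $w_Q=w(z_Q)$. Splitting $F_Q\1_{Q^*}$ at height $w_Q$ gives
\[
w_Q\,\big|\{|T_Q|>w_Q\}\big|\le Cw_Q\int_{Q^*}\Phi(|F_Q|/w_Q)\,dz\le C\int_{Q^*}\Phi(f/w)\,dw.
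\]
By \eqref{eq-comp}, the set $B'=\bigcup_Q\big(Q\cap\{|T_Q|>w_Q\}\big)\setminus B$ satisfies $\nu(B')\le CI'$. Outside $B\cup B'$, \eqref{eq-rep2} and \eqref{eq-comp} give $|\nabla\nu|\le C\nu$. We conclude with \eqref{eq-B}.
\end{proof}

\subsection*{Time reversal formula}

\begin{proof}[Proof of Theorem \ref{thm-Lp}]
Take $p=1$ in case (a), and $q=p+1$ in both cases. It suffices to prove that $\nabla\pb=\xi\pb$ with $\xi\in L^p_\loc(D,\pb)$. Indeed, we then have $\sigma=(\nabla\cdot a+a\xi)\pb$, and Theorem \ref{thm-crit} applies.

\step{Localization}
Take $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$, equal to $1$ on a given open set $O\Subset D$, and an integer $r\ge2p+1$. Put $\nu=\chi^r\pb$, which we may assume to be nonzero. Modify $a$ outside the support of $\chi$, so that it becomes Lipschitz and uniformly elliptic on $\RR^{1+n}$. The identity $\int\LL(\chi^r\phi)\,d\pb=0$ means that
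\[
\partial_t\nu-\tfrac12\nabla^2:(a\nu)=-\nabla\cdot(b'\nu)+c\nu,\qquad
b'=b+ra\nabla\chi/\chi,\quad c=\chi^{-r}\LL\chi^r.
\]
We have $|b'|+|c|\le\beta_0:=C(1+|b|)\chi^{-2}$. In case (b), $\beta_0\in L^p(\nu)$. In case (a), $\beta_0\log(e+\beta_0)\in L^1(\nu)$.

\step{Regularization}
Let $\eta$ be the probability density on $\RR^{1+n}$ proportional to $(1+|z|^2)^{-n-1}$. Put $\eta_\eps=\eps^{-n-1}\eta(\cdot/\eps)$ and $\nu_\eps=\eta_\eps*\nu$. Since $(\eps+|z|)|\nabla\eta_\eps|\le C\eta_\eps$, the function $S=|\nabla\nu_\eps|/\nu_\eps$ is bounded by $C/\eps$. For the same reason, and because $a$ is Lipschitz,
\[
\big|\nabla\cdot(\eta_\eps*(a\nu))-a\nabla\nu_\eps\big|\le C\nu_\eps
\]
with $C$ independent of $\eps$. So $\nu_\eps$ satisfies the assumptions of Proposition \ref{prop-dist}, with the matrix $a/2$ and with $\beta\le\eta_\eps*(\beta_0\nu)/\nu_\eps$, after enlarging the constant in $\beta_0$. Jensen's inequality gives, for $\lambda\ge1$,
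\begin{equation}\label{eq-dist}
\nu_\eps(S>C_2\lambda)\le C\int\Phi(\beta_0/\lambda)\,d\nu+C\int\Phi(S/\lambda^2)\,d\nu_\eps.
\end{equation}

\step{Integration in $\lambda$}
For $\ell\ge1$, put $\Psi_\ell(s)=\int_\ell^\infty\Phi(s/\lambda)\lambda^{p-1}d\lambda$. This is at most $Cs^p$ if $p>1$, and at most $Cs\log(e+s)$ if $p=1$. It decreases to $0$ as $\ell\to\infty$. Moreover
\[
\int_\ell^\infty\Phi(s/\lambda^2)\lambda^{p-1}d\lambda\le C(s/\ell)^p.
\]
For $p>1$ this follows from $\lambda^2\ge\ell\lambda$, and for $p=1$ from $\Phi(s)\le qs$. Integrating \eqref{eq-dist}, we get
\begin{equation}\label{eq-ui}
\int\big(S^p-(C_2\ell)^p\big)_+d\nu_\eps\le C\int\Psi_\ell(\beta_0)\,d\nu+C\ell^{-p}\int S^pd\nu_\eps.
\end{equation}
The last integral is finite. Taking $\ell$ large, we absorb it and obtain $\sup_\eps\int S^pd\nu_\eps<\infty$.

For every test vector field $\phi$,
\[
\Big|\int\nabla\cdot\phi\,d\nu\Big|\le\liminf_{\eps\to0}\int|\phi|S\,d\nu_\eps.
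\]
If $p>1$, this is at most $C\|\phi\|_{L^{p'}(\nu)}$, so $\nabla\nu=\xi\nu$ with $\xi\in L^p(\nu)$. If $p=1$, \eqref{eq-ui} bounds it by $C_2\ell\int|\phi|\,d\nu+\omega(\ell)\|\phi\|_\infty$, where $\omega(\ell)\to0$ as $\ell\to\infty$. Hence $\nabla\nu$ is a finite measure which is absolutely continuous with respect to $\nu$. Since $\nu=\pb$ on $O$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-stat}]
Let $\rho_\eps$ and $b_\eps\rho_\eps$ be the convolutions of $\rho$ and $b\rho$ with a Gaussian density of variance $\eps$. Apply Proposition \ref{prop-dist} with $a=\mathrm{Id}$, $L=0$, $\lambda=1$ and $q=p+1$ to
\[
\nu(t,x)=e^{-\kappa\sqrt{1+t^2}}\rho_\eps(x),
\]
for which $\beta\le|b_\eps|+\kappa$. Cancel the time integral and let $\kappa\to0$. Dilating $\rho_\eps$, we obtain for all $\lambda>0$
\[
\rho_\eps\big(|\nabla\log\rho_\eps|>C\lambda\big)\le C\int\Phi(|b_\eps|/\lambda)\,d\rho_\eps\le C\int\Phi(|b|/\lambda)\,d\rho.
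\]
Integrate against $\lambda^{p-1}d\lambda$, and let $\eps\to0$ as above.
\end{proof}

\section{Counterexamples}\label{sec-ex}

This section proves Theorem \ref{thm-ex}.

\subsection*{Drifts below $L\log L$}
We may assume that $\Psi(0)=0$ and $\Psi(s)\ge s$. Let $T=2$, $\HH=\partial_t-\frac12\partial_x^2$ and $I_k=(1-2^{1-k},1-2^{-k})$ for $k\ge1$. Let $\gamma_t$ be the centred Gaussian density of variance $1+t$, and let $2c$ be the minimum of $\gamma$ on $[0,1]\times[-1,1]$.

We shall choose $V_k\in C_c^\infty(I_k\times(-1,1))$ such that
\begin{equation}\label{eq-V}
|\partial_xV_k|\le c,\qquad\int\Psi(|\HH V_k|/c)\,dt\,dx\le2^{-k}.
\end{equation}
Put $V=\sum_kV_k$, $\mu=\gamma+\partial_xV$ and $b=-\HH V/\mu$. Then $\mu$ is a bounded positive flow of probability densities and $\HH\mu=-\partial_x(b\mu)$. The field $b$ is smooth with compact support on $[0,s]\times\RR$ for each $s<1$. So the solution of $dX=b\,dt+dB$ with $X_0\sim\gamma_0$ has the marginals $\mu_t$ for $t<1$. By \eqref{eq-V}, $\int\Psi(|b|)\,d\pb<\infty$. In particular $X$ has a limit at time $1$, with law $\gamma_1$, and we continue it as a Brownian motion. Its law satisfies Hypotheses \ref{hyp}.

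To construct $V_k$, let $\KK$ be the heat kernel of $\HH$. Let $\eta_r=r^{-3}\eta(t/r^2,x/r)$ for a smooth compactly supported probability density $\eta$, and let $\theta\in C_c^\infty((-1,1)^2)$ equal $1$ near $0$. Put $v_r=\theta\,(\KK*\eta_r)$. As $r\to0$ we have $\HH v_r=\eta_r+O(1)$. Since $\partial_x^2\KK$ is parabolically homogeneous of degree $-3$,
\[
m_r:=\|\partial_x^2v_r\|_{L^1}\ge C^{-1}\log(1/r),\qquad\int\Psi(|\HH v_r|/c)\,dt\,dx=o(m_r).
\]
Fix $k$ and define $\ell$ by $\ell^3=|I_k|m_r/2$, so that $\ell\ge2$ for small $r$. Place a copy of $v_r$ at each point of $\ell^2\mathbb Z\times\ell\mathbb Z$, and rescale by $v\mapsto\eps^2v(t/\eps^2,x/\eps)$. Let $V_k$ be the sum of the copies supported in $I_k\times(-1,1)$. Choosing first $r$ and then $\eps$ small gives \eqref{eq-V}.

The periodic function formed by the copies of $|\partial_x^2v_r|$ has mean $2/|I_k|$. Therefore, as $\eps\to0$,
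\[
\Theta_k:=\int_{I_k}|\partial_x^2V_k|(\Xb_t)\,dt\to2\quad\text{in probability on }\mathcal E_k:=\{\sup_{I_k}|X|<1/2\}.
\]
For Brownian motion this is the ergodic theorem on the space-time torus. It transfers to $X$ by Girsanov's theorem, because $b$ is bounded on $I_k\times\RR$ uniformly in $\eps$. Choose $\eps$ such that $P(\mathcal E_k\cap\{\Theta_k<1\})\le2^{-k}$. By the Borel--Cantelli lemma, $\sum_k\Theta_k=\infty$ a.s.\ on $\{|X_1|<1/2\}$, an event of positive probability.

On compact subintervals of $(0,1)$, the reversed drift is $-b+\partial_x\mu/\mu$. Since $\int_0^1|b|(\Xb_t)\,dt<\infty$ a.s., the primitive of the reversed drift has infinite variation near time $1$ on this event. So the time reversal is not a semimartingale, which proves (a).

\subsection*{Path dependent drifts}
Let $T=2$. Let $(\xi_k)_{k\ge1}$ list the variables $\mathrm{sign}(B_t-y)$, with $t\in(0,1)$ and $y$ rational, each of them infinitely often. Put $\beta_t=k2^{k/2}\xi_k$ on $(2-2^{1-k},2-2^{-k})$ and $\beta=0$ elsewhere. Then
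\[
\int_0^2|\beta_t|^pdt\le\sum_kk^p2^{-k(1-p/2)}<\infty\qquad(p<2).
\]
The increment of $X$ over the $k$-th interval is $2^{-k/2}(k\xi_k+N_k)$, with $N_k$ standard Gaussian. Almost surely its sign is $\xi_k$ for all large $k$. Hence $X_{[1,2]}$ determines $X_{[0,1]}=B_{[0,1]}$. In the reversed filtration, the whole path on $[0,1]$ is thus known in advance. This path has infinite variation, so the time reversal is not a semimartingale. This proves (b).

\subsection*{Degenerate diffusion matrices}
Let $T=1$, and let $B,B'$ be independent real Brownian motions issued from $0$. Put $Y=B+B'$ and $Y'=B-B'$, which are independent. Take a sequence $(t_k,y_k)$ which is dense in $(0,1)\times\RR$, with distinct $t_k$. Choose $\eps_1=1$ and
\[
0<\eps_{l+1}\le\tfrac14\,\eps_l\min_{j<l}|t_l-t_j|^2,
\]
an empty minimum being $1$. Define
\[
\xi_k=\1_{\{Y_{t_k}>y_k\}},\qquad Z_t=\sum_k\xi_k\,\eps_k(t-t_k)_+\,(1,t_k)\in\RR^2.
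\]

We claim that $Z_t$ determines the $\xi_k$ with $t_k<t$. Otherwise there is a nontrivial relation $\sum_k\iota_kc_k(1,t_k)=0$, with $\iota_k\in\{0,\pm1\}$ and $c_k=\eps_k(t-t_k)_+$. It has at least two nonzero terms. Let $j<l$ be the first two indices of such terms. Applying the linear forms $(x,y)\mapsto y-t_jx$ and $(x,y)\mapsto y-t_lx$ gives
\[
\max(c_j,c_l)\,|t_l-t_j|\le\sum_{k>l}\eps_k\le2\eps_{l+1}.
\]
Then both $t-t_j$ and $t-t_l$ lie in $(0,|t_l-t_j|/2]$, which is impossible.

It follows that $\sigma(Z_t)=\sigma(Y_{[0,t]})$. By the Lusin--Souslin theorem, $dZ_t/dt$ is a bounded Borel function of $(t,Z_t)$. So $X=(B,Z)$ is Markov and solves a martingale problem with $a=\mathrm{diag}(1,0,0)$ and a bounded drift. Given $Z_t$, the variable $B_t$ is Gaussian with mean $Y_t/2$ and variance $t/2$. Hence $\nabla\cdot(a\pb)=w\pb$, where $w(\Xb_t)=(-Y'_t/t,0,0)$ is $\Pb$-integrable.

However, $\sigma(X_{[t,1]})=\sigma(Y_{[0,1]})\vee\sigma(Y'_{[t,1]})$. In this reversed filtration $Y'$ is a semimartingale, while $Y$ is known in advance and is not. So $B=(Y+Y')/2$ is not a semimartingale either. This proves (c).

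\appendix
\section{A mean value kernel}

\begin{proof}[Proof of Lemma \ref{lem-ker}]
By a linear change of the space variable we may take $a_0=\mathrm{Id}$. Put
\[
A=8(m+1),\qquad\varrho=1+|x|^2,\qquad d=\varrho-At,\qquad U=\{At\le\varrho/2\}.
\]
On $U$, $d$ is comparable to $\langle z\rangle^2$ and $|x|^2\le2d$. Therefore
\[
\HH d^{-m}=md^{-m-1}\big(A+2n-4(m+1)|x|^2/d\big)\ge2nm\,d^{-m-1}\quad\text{on }U.
\]
Let $\vartheta$ be smooth, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[3/4,\infty)$. Put $\Lambda_1=\vartheta(At/\varrho)\,d^{-m}$. This function is smooth, and $|\partial_t^k\nabla^i\Lambda_1|\le C_{k,i}\langle z\rangle^{-2m-2k-i}$. In particular $|\HH\Lambda_1|+|\nabla\HH\Lambda_1|\le CW$ everywhere, and $\HH\Lambda_1\ge W/C$ on $U$.

Choose a smooth nonincreasing function $\psi$ such that $\psi=1$ on $(-\infty,1/(4A)]$, $\psi'<0$ on $[1/(2A),\infty)$, and $\psi(t)=t^{n/2-m}$ for $t\ge2$. Then
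\[
\HH(\psi\KK)=\delta_0-J_0,\qquad J_0=-\psi'\KK\ge0.
\]
By Gaussian decay, $J_0+|\nabla J_0|\le CW$ everywhere, and $|\nabla^i(\psi\KK)|\le C\langle z\rangle^{-2m}$ away from the origin. Outside $U$ we have $t\ge1/(2A)$ and $|x|^2\le2At$, so that $J_0\ge W/C$ there.

For a small $\eps>0$, put
\[
\Lambda=\psi\KK-\eps\Lambda_1,\qquad J=J_0+\eps\HH\Lambda_1.
\]
Then $\HH\Lambda=\delta_0-J$. The function $J$ is bounded below by a positive multiple of $W$, both on $U$ and outside $U$. The other assertions follow from the bounds above.
\end{proof}

\end{document}
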